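\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\del{\partial}
\newcommand\db{\bar\partial}
\newcommand\ep{\varepsilon_1}
\newcommand\ls{\lesssim}
\newcommand\R{\mathbb R}
\newcommand\sfb{\mathsf b}
\newcommand\sfp{\mathsf p}
\newcommand\cE{\mathcal E}
\newcommand\cU{\mathcal U}
\newcommand\cP{\mathcal P}
\newcommand\cB{\mathcal B}
\newcommand\cX{\mathcal X}
\newcommand\cZ{\mathcal Z}

\begin{document}
\title{Global existence and blow-up for wave--Klein--Gordon systems without the null condition in four space-time dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove small data global existence for symmetric quasilinear systems of wave and Klein--Gordon equations in $\R^{1+3}$ whose wave-wave interactions $u\,\del^2u$ and $\del u\,\del u$ need not be null forms. The null condition on these terms is replaced by three algebraic conditions, and the terms $u\,\del^2v$ are allowed in every equation. Blow-up examples show that none of the three conditions can be omitted. In particular, a globally solvable weak null wave system can make a Klein--Gordon field blow up through a coupling which is harmless under the null condition.
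\end{abstract}
\tableofcontents

\section{Introduction}
A model for the systems studied here is
\begin{equation}\label{model}
\left\{\aligned
&\Box u_1+g_1^{\alpha\beta}u_1\del_{\alpha\beta}u_1=Q_1(v,\del v),\\
&\Box u_2+g_2^{\alpha\beta}u_1\del_{\alpha\beta}u_2=(\del_tu_1)^2+Q_2(v,\del v),\\
&\Box v+g_3^{\alpha\beta}u_1\del_{\alpha\beta}v+v=Q_3(\del u_1,v,\del v),
\endaligned\right.
\end{equation}
with $\Box=\del_t^2-\Delta$, arbitrary constants $g_i^{\alpha\beta}$ and arbitrary quadratic forms $Q_i$.

Small solutions are global for wave equations with the null condition \cite{Ch,Kl86} and for Klein--Gordon equations \cite{Kl85,Sh}. Coupled systems were treated by Georgiev \cite{Ge} and Katayama \cite{Ka}. Our starting point is the theorem of Ma \cite{Ma}, developed in \cite{LM1}. It requires the terms $u\del^2u$, $\del u\del u$ and $\del u\del^2u$ of the wave equations to be null forms, and it excludes $u\del^2v$. LeFloch and Ma \cite{LM2} later admitted $u\del^2v$ in the Klein--Gordon equation, still with null wave-wave interactions. See \cite{IP1,DW,MZ} for further results on such couplings.

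For wave equations alone the null condition is not necessary. Alinhac \cite{Al} and Lindblad \cite{Li} solved $g^{\alpha\beta}(u)\del_{\alpha\beta}u=0$. Lindblad and Rodnianski \cite{LR} introduced the weak null condition, and Keir \cite{Ke} treated hierarchical weak null systems with one metric. The Einstein--Klein--Gordon system \cite{LM3,Wa,IP2} has both a weak null structure and a massive field, but its analysis uses the gauge condition or the Einstein equations themselves.

We give a general theorem in which both features occur, with no gauge condition and with different metrics for different components. One might expect that the Klein--Gordon interactions can stay arbitrary, as they are in \cite{Ma}. We show that this is false. At very high frequency a Klein--Gordon field travels along the light cone, and there it is driven by those derivatives of $u$ which decay more slowly than $1/t$.

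We use the hyperboloidal energies of \cite{Ho,Ma}. The two growth rates of the energy, and the sup-norm estimates away from the cone, follow \cite{LM2}. The transport estimates near the cone follow \cite{Li}. The main difficulty is the commutator term $L^Ku\,\del^2u$, whose coefficient decays more slowly than $1/t$. In \cite{Al,Li} it is handled by a weight adapted to the characteristics of the single metric. Here we localize in angular frequency and use a one-dimensional estimate which is uniform in the resulting mass.

Section \ref{pre} collects the tools, and Section \ref{main} states the results. Sections \ref{proof} and \ref{blow} prove global existence and blow-up. The one-dimensional estimate is in the Appendix.

\section{Preliminaries}\label{pre}
\subsection{Notation}
Repeated indices are summed. Functions are supported in $\mathcal K=\{r\le t-1\}$, where $r=|x|$. We put
\[
s=\sqrt{t^2-r^2},\quad q=t-r,\quad \rho=\tfrac12(t+r),\quad \tau=\log\rho,\quad \omega=x/r,\quad \xi=(1,-\omega).
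\]
In $\mathcal K$ we have $1\le q\le s\le t\le s^2$ and $s^2=2\rho q\approx tq$. The norm $\|\cdot\|$ is that of $L^2(H_s,dx)$, where $H_s$ is the hyperboloid of radius $s$.

Let $L_a=x^a\del_t+t\del_a$. We give the operator $\Gamma=\del^JL^K$ the \emph{order} $|\Gamma|=|J|+8|K|$, and set
\[
|f|_n=\sum_{|\Gamma|\le n}|\Gamma f|,\qquad |\db f|=t^{-1}|Lf|+(q/t)|\del f|.
\]
The operators $\Gamma$ commute with $\Box$. Since $[L_a,\del_\alpha]$ is a translation, commuting a boost past a translation produces an error of order lower by $8$.

\subsection{Frames and null forms}
From $\del_a=t^{-1}L_a-(x^a/t)\del_t$ we obtain
\begin{gather}
\del_\alpha f=\xi_\alpha\del_tf+O(|\db f|),\label{frame}\\
\Box f=(s/t)^2\del_t^2f+O(t^{-1}|L\del f|),\qquad q|\del^2f|\ls|L\del f|+t|\Box f|.\label{second}
\end{gather}
Thus a null form is bounded by products in which one factor carries a good derivative $\db$. The fields $\del_\alpha,L_a$ preserve null forms \cite[\S6.6]{Ho}.

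In the region $\Omega=\{\rho\ge4,\ q\le\rho^{1/100}\}$ we use the coordinates $(\tau,q,\omega)$. Put $V=rf$, $Y=\del_qV$ and $\mathfrak r(f)=t|\db\del f|+|\del f|$. We have $r\Box f=(2\del_\rho\del_q-r^{-2}\Delta_\omega)V$, $r=\rho-q/2$ and $|\Delta_\omega f|\ls t\,\mathfrak r(f)$. Hence in $\Omega$
\begin{equation}\label{cone}
\aligned
\rho r\Box f&=2\del_\tau Y-\rho^{-1}\Delta_\omega V+O(q\,\mathfrak r(f)),\\
\rho\,\del_{\alpha\beta}f&=\xi_\alpha\xi_\beta\del_qY+O(\mathfrak r(f)),\qquad
\rho\,\del_\alpha f=\xi_\alpha Y+O(t|\db f|+|f|).
\endaligned
\end{equation}

\subsection{Energy estimates}
For a constant diagonal mass matrix $D$, let
$E(s,\phi)=\|(s/t)\del\phi\|^2+\|t^{-1}L\phi\|^2+\|D\phi\|^2$. This quantity controls $\|\db\phi\|^2$. At fixed $x$ we have $\del_s=(s/t)\del_t$. Integrating in $s$, and using Poincar\'e's inequality on $H_2$, gives
\begin{equation}\label{hardy}
\|\phi\|\ls s\sup_{2\le s'\le s}E(s',\phi)^{1/2}.
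\end{equation}

\begin{lemma}\label{energy}
Let $G^{\alpha\beta}=G^{\beta\alpha}$ be symmetric matrices with $|G|\le cs/t$ and $|G^{\alpha\beta}\xi_\alpha\xi_\beta|\le cq/t$, where $c$ is small. Suppose that $\Box\phi+G^{\alpha\beta}\del_{\alpha\beta}\phi+D^2\phi=F$ and
\[
|\langle\del_\alpha G^{\alpha\beta}\del_\beta\phi,\del_t\phi\rangle|+|\langle\del_tG^{\alpha\beta}\del_\alpha\phi,\del_\beta\phi\rangle|\le c\,(t^{-1}|\del\phi|+s^{-1}|\db\phi|)|\del\phi|.
\]
Then $E(s,\phi)^{1/2}\ls E(2,\phi)^{1/2}+\int_2^s\big(c\,s'^{-1}E(s',\phi)^{1/2}+\|F\|\big)ds'$.
\end{lemma}
\begin{proof}
Multiply by $\del_t\phi$ and integrate with $dx\,dt=(s/t)\,dx\,ds$, as in \cite{Ma,LM1}. The displayed terms are the bulk errors, and they contribute $O(cs^{-1}E)$. By \eqref{frame}, the curved and flat energy densities differ by $O(|G^{\alpha\beta}\xi_\alpha\xi_\beta||\del\phi|^2+|G||\db\phi||\del\phi|)$. The integral of this is $O(cE)$.
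\end{proof}

\subsection{Decay estimates}
We use the Sobolev inequality $\sup_{H_s}t^{3/2}|f|\ls\sum_{|K|\le2}\|L^Kf\|$ of \cite[Lemma 7.6.1]{Ho}, the bound $|L^K(s/t)|\ls s/t$, and the following lemma (compare \cite{LM2}).

\begin{lemma}\label{sup}
If $f$ has zero data at $t=2$ and $|\Box f|\le a\,t^{-2}q^{-1}+a't^{-5/2}q^{-1/2}$ in the past of a point, then $t|f|\ls a\log^2t+a'$ at that point.
\end{lemma}
\begin{proof}
The fundamental solution is positive, so we may compare with the radial solution. A source $t^{-2-\nu}q^{-1+\nu}$ contributes at most $Cr^{-1}\int_{t-r}^{t+r}p^{-1-\nu}dp\int_1^qq'^{-1+\nu}dq'$. Take $\nu=0$ and $\nu=\frac12$.
\end{proof}

\section{Main result}\label{main}
We consider the class of systems of \cite{Ma}:
\begin{equation}\label{sys}
\aligned
&\Box w_i+G_i^{j\alpha\beta}\del_{\alpha\beta}w_j+D_i^2w_i=F_i,\qquad 1\le i\le n_0,\\
&G_i^{j\alpha\beta}=A_i^{j\alpha\beta\gamma k}\del_\gamma w_k+B_i^{j\alpha\beta k}w_k=G_j^{i\alpha\beta}=G_i^{j\beta\alpha},\\
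&F_i=P_i^{\alpha\beta jk}\del_\alpha w_j\del_\beta w_k+Q_i^{\alpha jk}w_k\del_\alpha w_j+R_i^{jk}w_jw_k .
\endaligned
\end{equation}
The coefficients are constants, and $P_i^{\alpha\beta jk}=P_i^{\beta\alpha kj}$. We write $w=(u,v)$, where $u\in\R^{j_0}$ collects the components with $D_i=0$ and $v$ those with $D_i>0$.

For $\omega\in S^2$ and $y,z\in\R^{n_0}$, define the symbols
\[
\mathsf A(y,z)_i=A_i^{j\alpha\beta\gamma k}\xi_\alpha\xi_\beta\xi_\gamma y_kz_j,\quad
\mathsf B(y,z)_i=B_i^{j\alpha\beta k}\xi_\alpha\xi_\beta y_kz_j,\quad
\mathsf P(y,z)_i=P_i^{\alpha\beta jk}\xi_\alpha\xi_\beta y_jz_k.
\]
For $y,z\in\R^{j_0}$, denote their wave components by $\mathsf a(y,z)$, $\sfb(y)z$ and $\sfp(y,z)$. The matrices $\sfb(y)$ are symmetric. Let $\cX\subset\R^{j_0}$ be the span of all vectors $\sfb(y)z$. Let $\cZ\subset\R^{j_0}$ be the smallest subspace which contains all $\sfp(y,z)$ and is invariant under all $\sfb(y)$. Both spaces depend on $\omega$, possibly discontinuously. Our hypotheses, for every $\omega$, are the following.
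\begin{itemize}
\item[(H0)] $\mathsf a=0$, and $F$ contains no undifferentiated $u$.
\item[(H1)] The matrices $\sfb(y)$, $y\in\R^{j_0}$, commute with each other.
\item[(H2)] $\mathsf A(y,z)=0$ whenever $y$ or $z$ lies in $\cX+\cZ$.
\item[(H3)] $\mathsf B(y,\cdot)=\mathsf P(y,\cdot)=0$ whenever $y\in\cZ$.
\end{itemize}

\begin{theorem}\label{thm1}
Assume (H0)--(H3), and fix a ball and a number $\delta>0$. There are $\varepsilon_0,C>0$ with the following property. If smooth data at $t=2$ are supported in the ball and have norm $\varepsilon\le\varepsilon_0$ in $H^{320}\times H^{319}$, then \eqref{sys} has a unique global smooth solution, and
\[
|u|+|\del u|\le C\varepsilon t^{-1+\delta},\qquad |v|\le C\varepsilon t^{-3/2}.
\]
\end{theorem}

\begin{remark}
The theorem of \cite{Ma} assumes (H0), $\sfb=\sfp=0$, and the absence of $u\del^2v$. Then $\cX=\cZ=0$, so (H1)--(H3) hold trivially. Theorem \ref{thm1} also covers \eqref{model}. It covers every diagonal system $g_i^{\alpha\beta}(w)\del_{\alpha\beta}w_i+D_i^2w_i=F_i$ with (H0) and $\sfp=0$, whatever the affine perturbations $g_i(w)$ of the Minkowski metric.
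\end{remark}

One would like to drop (H1)--(H3) altogether. This is impossible. Put $\ell=\del_t-\del_1$ and $Q_0(f)=(\del_tf)^2-|\nabla f|^2$, and consider
\begin{align}
&\Box u_1=0,\quad \Box u_2=u_1\ell^2\overline{u_2},\quad \Box u_3=u_2\ell^2\overline{u_3},\quad \Box u_4=-Q_0(u_4)-Q_0(\operatorname{Re}u_3),\tag{I}\\
&\Box u_1=0,\quad \Box u_2=u_1\ell^2u_2,\quad \Box v+4v=\tfrac12\ell(u_2+v)\,\ell^2v,\tag{II}\\
&\Box u_1=0,\quad \Box u_2=(\ell u_1)^2,\quad \Box v+4v=\ell(u_2+v)\,\ell v.\tag{III}
\end{align}
In (I) the unknowns $u_1,u_2,u_3$ are complex, and $z\mapsto u\bar z$ is symmetric on $\R^2$. All other unknowns are real. Each system satisfies all the hypotheses of Theorem \ref{thm1} except one, namely (H1), (H2) and (H3) respectively.

\begin{theorem}\label{thm2}
For each of (I), (II), (III) there is a sequence of data, supported in a fixed ball and tending to zero in $C^\infty$, for which no global smooth solution exists.
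\end{theorem}

\begin{remark}
In (II) and (III) the wave subsystem is globally solvable, and the Klein--Gordon nonlinearity is one allowed in \cite{Ma}. We do not claim that (H1)--(H3) are necessary for each individual system. We use many more derivatives than \cite{Ma,LM1}, and we do not treat the terms of \cite{Ka,DW} in which $F$ contains $u$ itself.
\end{remark}

\section{Proof of main result}\label{proof}
\subsection{Structure of the proof}
Part one states the bootstrap assumptions. Parts two and three improve the pointwise bounds near the cone and away from it. Part four treats the linearized wave equation, and Part five the energies.

By scaling and translation, the data are supported in $\{r\le1\}$, so the solution is supported in $\mathcal K$. We take
\[
N=319=8\cdot39+7,\qquad N_1=199=8\cdot24+7,\qquad \eta=\delta^2.
\]
A constant $C$ \emph{in an exponent} depends only on $N$, and we may assume that $\delta$ is small in terms of these constants. Other constants may depend on $\delta$ and on the system. The number $\ep\ge\varepsilon$ is small in terms of all of them. For $t\le3$, the pointwise bounds below follow from local theory.

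Let $b^{\alpha\beta}(u)$ be the wave-wave block of $B^{\alpha\beta k}w_k$ at $v=0$. Let $\cP(f,g)$ be the wave part of $P^{\alpha\beta jk}\del_\alpha f_j\del_\beta g_k$. Let $\Pi$ and $\Pi'$ be the orthogonal projections of $\R^{j_0}$ onto $\cZ^\perp$ and $(\cX+\cZ)^\perp$. Then
\begin{equation}\label{alg}
\sfb(y)=\sfb(\Pi y),\quad \Pi\sfb(y)=\sfb(y)\Pi,\quad \sfp(y,z)=\sfp(\Pi y,z),\quad \Pi\sfp=0,\quad \Pi'\sfb=\Pi'\sfp=0.
\end{equation}
By (H1), for each $\omega$ one orthonormal basis diagonalizes $\Pi$ and all the $\sfb(y)$. These objects are used only at fixed $\omega$. We put $U=ru$. The \emph{characteristics} are the curves $2\,dq/d\tau=\lambda_i$, where the $\lambda_i$ are the diagonal entries of $\sfb(U)$.

\subsection{Part one -- Energy assumption}
Let $\cE_n(s)=\sup_{2\le s'\le s}\sum_{|\Gamma|\le n}E(s',\Gamma w)^{1/2}$, and define $\cU_n$ in the same way with $u$ in place of $w$. Both are zero for $n<0$. Assume that for $2\le s\le s_*$
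\begin{gather}
\cE_N\le\ep s^{1/2+\delta},\qquad \cU_{N-4}\le\ep s^\delta,\qquad t|u|_{N_1}+t^{3/2}|v|_{N_1}\le\ep s^\delta,\label{boot}\\
|\Pi U|\le\ep^{1/2}q\quad\text{in }\Omega.\label{boot2}
\end{gather}
All regions below are intersected with $\{s\le s_*\}$. Sobolev's inequality, followed by radial integration for $u$, gives for $n\le N-20$
\begin{equation}\label{crude}
q^{-1/2}|u|_n+q^{1/2}|\del u|_n\ls\ep t^{-1}s^\delta,\qquad |v|_n\ls\ep t^{-3/2}s^{1/2+\delta}.
\end{equation}

Interpolate between $\Gamma v$ and $\del^{\le6}\Gamma v$ on backward cones of unit size. This gives the first bound in \eqref{basic} below. The wave equations then give $|\Box u|_{N_1}\ls\ep^2t^{-2}q^{-1/3}s^{2\delta}$, and \eqref{second} gives the second bound. The third follows by interpolating between $\Gamma u$ and $\del^2\Gamma u$ on backward cones of size $cq^{2/3}$:
\begin{equation}\label{basic}
|\del^{\le2}v|_{N_1}\ls\ep t^{-4/3}s^\delta,\qquad |\del^2u|_{N_1}\ls\ep t^{-1}q^{-4/3}s^{2\delta},\qquad |\del u|_{N_1}\ls\ep t^{-1}q^{-2/3}s^{2\delta}.
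\end{equation}
In particular, for $|\Gamma|\le N_1-8$,
\begin{equation}\label{good}
|\del\Gamma u|+(t/s)|\db\Gamma u|\ls\ep s^{-5/3+2\delta},\qquad |\db\del u|\ls\ep s^{-7/3+2\delta}.
\end{equation}

\subsection{Part two -- Estimates near the cone}
For $|\Gamma|\le N_1$, put $Y_\Gamma=\del_q(r\Gamma u)$. By \eqref{cone}, \eqref{crude} and \eqref{basic}, we have in $\Omega$
\begin{equation}\label{asym}
2\del_\tau Y_\Gamma+\sfb(U)\del_qY_\Gamma=\rho r\big(\Gamma\cP(u,u)-[\Gamma,b^{\alpha\beta}(u)\del_{\alpha\beta}]u\big)+O(\ep t^{-1/4}).
\end{equation}
The error contains the angular Laplacian, the null forms $\del u\del^2u$ and all terms involving $v$. The same error allows us to replace the quadratic terms by their symbols, using \eqref{cone}.

\begin{lemma}\label{sharp}
Everywhere, $q^{-1}|\Pi u|+|\Pi\del_tu|+|\Pi'\del_t^2u|\ls\ep/t$. For fixed $(\tau,\omega)$, the integral over the section of $\Omega$ satisfies $\int|\Pi U_{qq}|\,dq\ls\ep$.
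\end{lemma}
\begin{proof}
Outside $\Omega$ use \eqref{boot} and \eqref{basic}. In $\Omega$, \eqref{boot2} gives $|\lambda_i|\ls\ep^{1/2}q$, while $dq/d\tau=-q$ on $\{s=s_*\}$. Hence backward characteristics stay in $\{s\le s_*\}$.

Apply $\Pi$ to \eqref{asym} with $\Gamma=1$. The right side becomes $O(\ep t^{-1/4})$, which is integrable in $\tau$. Following the characteristics back to $\del\Omega$ gives $|\Pi U_q|\ls\ep$, and so $|\Pi U|\ls\ep q$.

For $\Gamma=\del_t$, the function $Y=Y_\Gamma=U_{qq}+O(\ep t^{-1/2})$ satisfies
\[
2\del_\tau Y+\del_q(\sfb(U)Y)=2\sfp(U_q,Y)+O(\ep t^{-1/4}).
\]
Applying $\Pi'$ and integrating in $\tau$ gives $|\Pi'Y|\ls\ep$. Applying $\Pi$ gives scalar conservation laws with source $O(\ep t^{-1/4})$, and we integrate them in $L^1(dq)$. The flux through $s=s_*$ is outgoing. The flux through $q=\rho^{1/100}$ is $O(q|Y|)=O(\ep q^{-1/3}s^{2\delta})$, which is integrable in $\tau$.
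\end{proof}

Consider the expressions
\[
P^{\alpha\beta}(\del_\alpha u,\del_\beta\psi),\quad B^{\alpha\beta}(\del_\mu u)\del_{\alpha\beta}\psi',\quad A^{\alpha\beta\gamma}(\del_{\mu\gamma}u)\del_{\alpha\beta}\psi',\quad A^{\alpha\beta\gamma}(\del_\gamma\psi)\del_{\alpha\beta}u,
\]
with $\psi=\del\psi'$ in the middle two. By \eqref{frame}, (H2), (H3), Lemma \ref{sharp} and \eqref{good}, each is bounded by
\begin{equation}\label{key}
C\ep\big(t^{-1}|\del\psi|+s^{-1}|\db\psi|\big),\qquad\text{whose norm on $H_s$ is }\ls\ep s^{-1}E(s,\psi)^{1/2}.
\end{equation}
Indeed, the leading terms involve only $\Pi\del_tu$ or $\Pi'\del_t^2u$, and the remaining terms contain a good derivative. The same computation, with $|\del^{\le2}v|\ls\ep/t$, shows that Lemma \ref{energy} applies with $c=C\ep$, both to $G$ and to $b(u)$.

\begin{lemma}\label{near}
Everywhere, $|u|_{N_1}+q^{2/3}|\del u|_{N_1-1}+q^{4/3}|\del^2u|_{N_1-2}\ls\ep t^{-1}q^{C\delta}s^{C\eta}$.
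\end{lemma}
\begin{proof}
For $\Theta\ge1$, let $\cB_\Theta=\{\rho\ge\max(4,\Theta^{100}),\ 1\le q\le\Theta\rho^{-\delta}\}\subset\Omega$. Write $\mathcal A$ for any quantity of the form $C\ep\Theta^{C\delta}$. For $\Gamma=\del^JL^K$ with $|\Gamma|\le N_1$, we claim that
\begin{equation}\label{claim}
q^{2j/3}|r\Gamma u|\le\mathcal A\quad\text{in }\cB_\Theta,\qquad j=\min(|J|,2).
\end{equation}
By \eqref{boot} and \eqref{basic}, this bound holds wherever $\rho\le\max(4,\Theta^{100})$. The lemma therefore follows from the claim on taking $\Theta=q\rho^\delta$ at the given point.

Since $|\lambda_i|\ls\ep q$, backward characteristics stay in $\cB_\Theta$ until they reach its initial slice. Along them, $\log q$ changes at rate $O(\ep)$. Also $\tau\le\delta^{-1}\log\Theta$ in $\cB_\Theta$. So every Gronwall factor $(1+\tau)e^{C\ep\tau}$ is $O(\Theta^\delta)$. We argue by induction on the order, treating $L^K$ and $\del L^K$ together.

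Let $V=rL^Ku$ and $Y=V_q$. By induction, \eqref{asym} reads
\begin{equation}\label{lin}
2\del_\tau Y+\sfb(U)\del_qY+\sfb(V)U_{qq}-2\sfp(U_q,Y)=O(\mathcal Aq^{-4/3}).
\end{equation}
If $K$ is empty, the third term and the factor $2$ before $\sfp$ are absent. We proceed in three steps.
\begin{itemize}
\item Apply $\Pi$, integrate over $[1,q]$ and use
\[
\int_1^q\sfb(U)\del_qY=\sfb(U)Y-\sfb(U_q)V+\int_1^q\sfb(U_{qq})V.
\]
Lemma \ref{sharp} gives $(2\del_\tau+\sfb(U)\del_q)\Pi V=O(\ep\sup_{q'\le q}|\Pi V|+\mathcal A)$. Hence $|\Pi V|\le\mathcal A$.
\item Now $|\sfb(V)U_{qq}|\le\mathcal Aq^{-4/3}$ and $|\sfp(U_q,Y)|\ls\ep|Y|$. So \eqref{lin} gives $q^{2/3}|Y|\le\mathcal A$.
\item Integrate \eqref{lin} over $[1,q]$, integrating the second term by parts once. This gives $|\del_\tau V|\le\mathcal A$, hence $|V|\le\mathcal A$.
\end{itemize}

If $|J|\ge2$, write $\Gamma=\del\Gamma'$ and use \eqref{asym} for $\Gamma'$. Some terms on the right contain a factor of order $|\Gamma|$. That factor has $j=2$, and its coefficient is $\sfb(U_q)$ or $\sfp(U_q,\cdot)$, which is $O(\ep)$. Every other term is a product of two factors of lower order, and is $O(\mathcal Aq^{-4/3})$. Gronwall's inequality for $\sup_q\sum q^{4/3}|Y_{\Gamma'}|$ proves \eqref{claim}.
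\end{proof}

\subsection{Part three -- Decay estimates in the interior}
We remove $u\del^2v$ from the wave equations by a normal form, in the spirit of \cite{Sh,DW}. If this term is $B_{uv}^{\alpha\beta}(u)\del_{\alpha\beta}v$, put $z=B_{uv}^{\alpha\beta}(u)D^{-2}\del_{\alpha\beta}v$ and $\tilde u=u-z$. Then
\begin{equation}\label{nf}
\Box\tilde u+b^{\alpha\beta}(u)\del_{\alpha\beta}u=\cP(u,u)+\mathcal N+\mathcal R_2+\mathcal R_3.
\end{equation}
Here $\mathcal N$ consists of the null forms $\del u\del^2u$. The terms of $\mathcal R_2$ are products of $\del^{\le3}v$ with $\del u$, $\del^2u$ or $\del^{\le2}v$. The terms of $\mathcal R_3$ have three factors $\del^{\le4}w$, at most two of which are an undifferentiated $u$.

\begin{lemma}\label{interior}
We have $t|u|_{N_1}+t^{3/2}|v|_{N_1}\ls\ep s^{C\eta}$ and $t^{3/2}|v|\ls\ep$.
\end{lemma}
\begin{proof}
For $k\le24$, let $\mathfrak u_k(s)$ be the supremum up to $H_s$ of $t|L^Ku|$ over $|K|\le k$. Let $\mathfrak v_k(s)$ be the supremum of $t^{3/2}|\Gamma v|$ over those $|\Gamma|\le N_1$ with at most $k$ boosts. Lemma \ref{near} already bounds the derivatives of $u$ which contain a translation.

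\emph{Wave components.} Apply $L^K$ to \eqref{nf}. All factors have order at most $8k+4\le N_1$. By Lemma \ref{near} and \eqref{basic}, every term is $O(\ep t^{-2}q^{-1}s^{C\eta})$, except those quadratic in $v$. These are bounded by $t^{-3}\sum\mathfrak v_{k'}\mathfrak v_{k''}$. Since $|L^Kz|\ls\ep t^{-2}$, and the free solution is $O(\varepsilon/t)$, Lemma \ref{sup} yields
\begin{equation}\label{uk}
\mathfrak u_k\ls\ep s^{C\eta}+\sum_{k'+k''\le k}\mathfrak v_{k'}\mathfrak v_{k''}.
\end{equation}

\emph{Klein--Gordon components where $\kappa:=t/s\ge s^{1/100}$.} The equation, \eqref{second} and \eqref{crude} give, for $n\le N-29$,
\[
t^{3/2}|v|_n\ls\kappa^{-2}t^{3/2}|v|_{n+2}+\ep(t^{-1/2}+\kappa^{-3/2})s^{2\delta}.
\]
Thirty iterations and \eqref{crude} give $t^{3/2}|v|_{N_1+8}\ls\ep$ in this region.

\emph{Klein--Gordon components where $\kappa\le s^{1/100}$.} Following \cite{Kl85,LM2}, let a prime denote $d/ds$ along a ray $x/t=\mathrm{const}$. On such a ray $\kappa$ is constant, and
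\[
\Box f=t^{-3/2}(t^{3/2}f)''+O(s^{-2}|f|_{16}),\qquad
\del_{\alpha\beta}f=\del_\alpha s\,\del_\beta s\;t^{-3/2}(t^{3/2}f)''+O(\kappa^3s^{-1}|f|_{16}).
\]
Let $h=B_{vv}^{\alpha\beta}(u)\del_\alpha s\,\del_\beta s$, where $B_{vv}$ is the Klein--Gordon block. This matrix is symmetric, with $|h|\ls\ep$ and $|h'|\ls\ep s^{-11/10}$. If $\Gamma$ has at most $k$ boosts, then $\Phi=t^{3/2}\Gamma v$ satisfies
\[
|(I+h)\Phi''+D^2\Phi|\ls\ep s^{-11/10}+s^{-1}\sum_{k'+k''\le k,\ k''<k}\mathfrak u_{k'}\mathfrak v_{k''}.
\]
The sum bounds the commutator terms $L^{K_1}u\,\del^2\Gamma_2v$, in which $|\Gamma_2|\le N_1-8$. All other terms are bounded by \eqref{crude} and \eqref{basic}. The slowest of them, $t^{3/2}|\del^{\le2}v|_{N_1}^2$, is $O(\ep t^{-7/6}s^{2\delta})$.

At $s=\max(2,\kappa^{100})$ we have $|\Phi|+|\Phi'|\ls\ep$, by the previous step. The energy $\langle(I+h)\Phi',\Phi'\rangle+|D\Phi|^2$ therefore gives
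\[
\mathfrak v_k(s)\ls\ep+\int_2^s\sum_{k'+k''\le k,\ k''<k}\mathfrak u_{k'}\mathfrak v_{k''}\,\frac{ds'}{s'}.
\]
Thus $\mathfrak v_0\ls\ep$. Insert \eqref{uk} and use induction on $k$. This gives $\mathfrak v_k\ls\ep s^{C\eta}+\ep^2\int\mathfrak v_k\,ds'/s'$, and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Part four -- The linearized wave equation}
\begin{lemma}\label{linear}
Let $\delta/2\le\nu\le\delta$, and let $f$ solve
\[
\Box f+b^{\alpha\beta}(u)\del_{\alpha\beta}f+b^{\alpha\beta}(f)\del_{\alpha\beta}u-2\cP(u,f)=g,\qquad \|g\|\ls\ep s^{-1+\nu}.
\]
If $E(s,f)^{1/2}+E(s,\del f)^{1/2}\ls\ep s^\delta$, then $E(s,f)^{1/2}\ls\ep s^{\nu+C\eta}$.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction.} We apply Lemma \ref{energy}. The term $\cP(u,f)$ obeys \eqref{key}. By \eqref{frame}, \eqref{hardy} and \eqref{good}, the difference $b^{\alpha\beta}(f)\del_{\alpha\beta}u-\sfb(f)\del_t^2u$ has norm $O(\ep s^{-4/3+3\delta})$.

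By Lemma \ref{near}, there is a constant $C_0$ such that $|\del^2u|\ls\ep s^{-2}$ where $q\ge s^{C_0\eta}$. By \eqref{hardy}, this region contributes a term which Gronwall's inequality absorbs. It remains to show, for large $\sigma$ and $\bar s=\min(2\sigma,s_*)$, that
\begin{equation}\label{goal}
\int_\sigma^{\bar s}\|\mathbf 1_{q\le s^{C_0\eta}}\,\sfb(f)\del_t^2u\|\,ds\ls\ep\sigma^{\nu+C\eta}.
\end{equation}
The region in \eqref{goal} lies in the part $\rho\ge e\sigma$ of
\[
\cB=\{\sigma\le\rho\le2\sigma^2,\ 1\le q\le\gamma(\tau)\}\subset\Omega,\qquad \gamma=\min(\Theta\rho^{-\eta},\bar s^2/2\rho),
\]
for a suitable $\Theta=\sigma^{C\eta}$. In $\cB$ we have $s^2/2\Theta\le\rho\le s^2$. With the measure $d\tau\,dq\,d\omega$ on $\cB$,
\begin{equation}\label{measure}
\|\rho^2h\|_{L^2(\cB)}^2\approx\int s\,\|\mathbf 1_\cB h\|^2ds.
\end{equation}
Put $V=rf$ and $Y=V_q$. Since $|\del^2u|\ls\ep\rho^{-1}\sigma^{C\eta}$ in $\cB$, \eqref{goal} follows by Cauchy--Schwarz from
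\begin{equation}\label{goal2}
\|\sfb(V)\|_{L^2(\cB\cap\{\rho\ge e\sigma\})}\ls\ep\sigma^{\nu+C\eta}.
\end{equation}

\emph{Step 2: the equation in $\cB$.} By \eqref{measure}, \eqref{hardy} and the hypothesis on $f$,
\begin{equation}\label{apriori}
\|(V,\,Y,\,\del_qY,\,\rho^{-1/2}\nabla_\omega V)\|_{L^2(\cB)}\ls\ep\Theta^C\sigma^\delta .
\end{equation}
On the part $\rho\le e\sigma$ we have $s\ls(\sigma\Theta)^{1/2}$. So there is $\tau_0\in[\log\sigma,\log\sigma+1]$ with
$\|Y(\tau_0)\|_{L^2_{q,\omega}}\ls\ep\Theta^C\sigma^{\delta/2}$. By \eqref{cone},
\begin{equation}\label{par}
2\del_\tau Y+\sfb(U)\del_qY+\sfb(V)U_{qq}-2\sfp(U_q,Y)-\rho^{-1}\Delta_\omega V=g_1,\qquad \|g_1\|_{L^2(\cB)}\ls\ep\sigma^\nu .
\end{equation}
Indeed, $\rho rg$ has this size by \eqref{measure}. The errors in \eqref{cone} have norm $O(\ep\sigma^{-1/4})$, by \eqref{good}, \eqref{measure} and \eqref{apriori}.

\emph{Step 3: angular localization.} Let $\mathcal L=(1-\Delta_\omega)^{1/2}$. Choose a real $\chi\in C_c^\infty(\R)$ with $\int\chi^2=1$, and put $\chi_\mu=\chi(\sigma^{-1/4}\mathcal L-\mu)$ for $\mu\in\R$. The spectral theorem gives, in $L^2(d\mu\,d\omega)$,
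\[
\|\chi_\mu\phi\|=\|\phi\|_{L^2},\qquad
\|(\Delta_\omega+\sigma^{1/2}\mu^2)\chi_\mu\phi\|\ls\sigma^{1/4}\|\nabla_\omega\phi\|_{L^2}+\sigma^{1/2}\|\phi\|_{L^2}.
\]
The operator $\mathcal L$ is a classical pseudodifferential operator of order one. Calder\'on's theorem \cite{Ca} therefore gives $\|[\mathcal L,a]\|_{L^2\to L^2}\ls\|a\|_{C^1(S^2)}$ for multiplication by a function $a$. Duhamel's formula gives $\|[e^{i\theta\mathcal L},a]\|\ls|\theta|\|a\|_{C^1}$. Writing $\chi$ as a Fourier integral and using Plancherel's theorem in $\mu$, we get
\begin{equation}\label{comm}
\|[\chi_\mu,a]\phi\|_{L^2(d\mu\,d\omega)}\ls\sigma^{-1/4}\|a\|_{C^1}\|\phi\|_{L^2}.
\end{equation}
The coefficients of \eqref{par} are $O(\sigma^{C\delta})$ in $C^1(S^2)$. Hence, by \eqref{apriori} and $\rho\ge\sigma$, the functions $V^\mu=\chi_\mu V$ and $Y^\mu=\chi_\mu Y$ satisfy \eqref{par} with $-\Delta_\omega$ replaced by $\sigma^{1/2}\mu^2$. The new source $g^\mu$ has norm $O(\ep\sigma^\nu)$ in $L^2(\R_\mu\times\cB)$.

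\emph{Step 4: one space dimension.} Fix $(\mu,\omega)$ and apply $\Pi$. In the diagonalizing basis, the components of $\Pi V^\mu$ solve \eqref{1d} with $\lambda=\lambda_i/2$ and $M=\frac12\sigma^{1/2}\mu^2e^{-\tau}$. The source is $\frac12\Pi\big(g^\mu-\sfb(V^\mu)U_{qq}\big)$.

For $q>\gamma(\tau)$, extend $\lambda_i$ by its boundary value, and extend the source and the data by zero. Backward characteristics stay in $\cB$, and the equation is of Volterra type in $q$. So the extension does not change the solution in $\cB$. By Lemma \ref{sharp}, the hypotheses of Lemma \ref{oned} hold, and
\[
\|\Pi\,\sfb(V^\mu)U_{qq}\|_{L^1_q}\ls\ep\|\Pi V^\mu\|_{L^\infty_q}.
\]
This term is absorbed on the left of the estimate in Lemma \ref{oned}. The section of $\cB$ has length at most $\Theta$, so for $\tau\ge\tau_0$ we obtain
\[
\|\Pi V^\mu\|_{L^2_\tau L^\infty_q}\ls\sigma^{C\eta}\big(\|Y^\mu(\tau_0)\|_{L^2_q}+\|g^\mu\|_{L^2_{\tau,q}}\big).
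\]
Now use $|\sfb(V^\mu)|\ls|\Pi V^\mu|$ and take the $L^2$ norm in $(\mu,\omega)$. Finally, commute $\chi_\mu$ with the coefficients of $\sfb$, which are smooth in $\omega$, using \eqref{comm}. This proves \eqref{goal2}.
\end{proof}

\subsection{Part five -- $L^2$ estimates}
\begin{lemma}\label{energies}
We have $\cE_N\ls\ep s^{1/2+\delta/2+C\eta}$ and $\cU_{N-4}\ls\ep s^{\delta/2+C\eta}$.
\end{lemma}
\begin{proof}
In each product, call \emph{high} a factor of largest order. The other factors have order at most $N/2+4$, so Parts one to three bound them pointwise.

\emph{The full system.} Let $|\Gamma|\le n\le N$. In $\Gamma F-[\Gamma,G^{\alpha\beta}\del_{\alpha\beta}]w$ there are three possibilities for the high factor.
\begin{itemize}
\item[(i)] It is $\del\Gamma'w$ or $\Gamma'v$ with $|\Gamma'|\le n-1$. The other factor is $O(\ep t^{-1}s^{C\eta})$, so the norm is $\ls\ep s^{-1+C\eta}\cE_{n-1}$.
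\item[(ii)] It has the same form with $|\Gamma'|=n$. The other factor is then $\del^{\le2}v$, $\del u$ or $\del^2u$. In the first case it is $O(\ep/t)$. In the other two cases it is $O(\ep/s)$, which suffices against $\Gamma'v$, while against $\del\Gamma'w$ we use \eqref{key}. The norm is $\ls\ep s^{-1}\cE_n$.
\item[(iii)] It is $L^Ku$ with $8\le8|K|\le n$. If the other factor is $\del^2\Gamma_2v$, we use $\|t^{-1}L^Ku\|\le\cU_{n-8}$ and get $\ep s^{-1/2+C\eta}\cU_{n-8}$. If it is $\del^2\Gamma_2u=O(\ep s^{-2+C\eta})$, we use \eqref{hardy} and get $\ep s^{-1+C\eta}\cU_{8|K|}$. Since $8|K|\le N-7$, this is $O(\ep s^{-1+2\delta})$.
\end{itemize}
Lemma \ref{energy} gives
\begin{equation}\label{En}
\cE_n(s)\ls\ep s^{2\delta}+\ep\int_2^s\big(s'^{-1}\cE_n+s'^{-1+C\eta}\cE_{n-1}+s'^{-1/2+C\eta}\cU_{n-8}\big)ds'.
\end{equation}

\emph{The wave components.} Let $|\Gamma|\le n\le N-4$. We first bound the lower terms of \eqref{nf}. By \eqref{good} and Lemma \ref{interior},
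\[
\|\Gamma\mathcal N\|+\|\Gamma\mathcal R_2\|\ls\ep s^{-3/2+C\eta}\cE_{n+3}.
\]
In $\Gamma\mathcal R_3$, a high factor $\del\Gamma'w$ or $\Gamma'v$ has coefficient $O(\ep t^{-2}s^{2\delta})$. A high factor $L^Ku$ has coefficient $O(\ep t^{-1}s^{-3/2+3\delta})$. So $\|\Gamma\mathcal R_3\|\ls\ep s^{-5/4}$.

In the same way $\|\del^{\le2}\Gamma z\|\ls\ep s^{-1/2+2\delta}$. Thus replacing $\Gamma u$ by $f=\Gamma\tilde u$ changes $E^{1/2}$ by $O(\ep)$. It changes the quadratic terms below by $O(\ep s^{-5/4})$ in norm. Put
\[
\mathcal S_n=\ep\big(s^{-1+C\eta}\cU_{n-1}+s^{-3/2+C\eta}\cE_{n+3}+s^{-5/4}\big).
\]
We sort the terms of $\Gamma\cP(u,u)-[\Gamma,b^{\alpha\beta}(u)\del_{\alpha\beta}]u$ by (i)--(iii), now with $\cU$ in place of $\cE$. In case (iii) we have $8|K|\le n-1$ unless $\Gamma=L^K$. This leaves two cases.
\begin{itemize}
\item If $\Gamma=L^K$ with $|K|\ge1$, then $f$ solves the equation of Lemma \ref{linear} with $\|g\|\ls\mathcal S_n$. The a priori bound on $f$ and $\del f$ holds because $8|K|+1\le N-4$.
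\item For every other $\Gamma$, we have $\|\Box f+b^{\alpha\beta}(u)\del_{\alpha\beta}f\|\ls\mathcal S_n+\ep s^{-1}\cU_n$.
\end{itemize}

We now prove the asserted growth rates in the order $\cE_0,\dots,\cE_3,\cU_0,\cE_4,\cU_1,\cE_5,\dots$. For $\cE_n$, apply Gronwall's inequality to \eqref{En}. For $\cU_n$, the previous steps give $\mathcal S_n\ls\ep s^{-1+\delta/2+C\eta}$. We apply Lemma \ref{linear} to the pure boosts, and then Lemma \ref{energy} and Gronwall's inequality to the other operators. Each of the finitely many steps increases the exponent by at most $C\eta$.
\end{proof}

\subsection{Last part -- Bootstrap argument}
\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\eta=\delta^2$, we have $C\eta\le\delta/4$. Lemmas \ref{interior} and \ref{energies} therefore give \eqref{boot} with $\ep s^\delta$ replaced by $C_*\ep s^{3\delta/4}$, for a constant $C_*$ independent of $s_*$ and $\ep$. Lemma \ref{sharp} improves \eqref{boot2}.

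Choose $S$ with $C_*S^{-\delta/4}\le\frac12$. By the classical local theory \cite{Ho,LM1}, for small $\varepsilon$ the solution exists up to $H_S$, and the quantities in \eqref{boot} and \eqref{boot2} are at most $C(S)\varepsilon$ there. Take $\ep=2C(S)\varepsilon$. Then all the assumptions are strictly improved, both for $s\le S$ and for $s\ge S$. By continuity and local existence, $s_*=\infty$. The decay estimates follow from \eqref{boot} and Lemma \ref{interior}.
\end{proof}

\section{Proof of blow-up}\label{blow}
\subsection{Exact solutions}
In this section
\[
p=t+x_1,\qquad \tau=\log p,\qquad \zeta=(t^2-r^2)/p,\qquad y=(x_2,x_3)/p.
\]
The functions $p^{-1}V(\zeta)$ are Bateman's solutions of the wave equation \cite{Ba}. More generally, for $f=p^{-1}V(\tau,\zeta)$ a direct computation gives
\begin{equation}\label{exact}
\Box f=4p^{-2}V_{\tau\zeta},\qquad \ell f=2p^{-1}V_\zeta,\qquad \ell^2f=4p^{-1}V_{\zeta\zeta},\qquad Q_0(f)=4f_pf_\zeta.
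\end{equation}
So our systems reduce exactly to one space dimension. The following lemma allows us to cut off the data.

Fix a large $t_0$. Given a function $0<\gamma(\tau)\le2$, put
\[
\Psi=|y|^2+\zeta p^{-3/4}-13p^{-1/4},\qquad \mathcal D_\gamma=\{t\ge t_0,\ p>0,\ 0\le\zeta\le\gamma(\tau),\ \Psi\le1\}.
\]
Since $2t=p+\zeta+p|y|^2$, in $\mathcal D_\gamma$ the variable $p$ is large and $|y|^2\le2$. The set contains all points with $y=0$, $0\le\zeta\le\gamma$ and $p\ge2t_0$.

\begin{lemma}\label{unique}
Let $H$ be a smooth symmetric matrix with $|H|\le p^{-1/2}$, and with $pH\le-\gamma'$ on $\zeta=\gamma$. Suppose that $|\Box z-H\ell^2z|\le C(|z|+|\del z|)$ in $\mathcal D_\gamma\cap\{p\le p_*\}$, and that $z$ and $\del z$ vanish on $t=t_0$ and on $\zeta=0$. Then $z=0$ in this set.
\end{lemma}
\begin{proof}
Let $h$ be an eigenvalue of $H$. The corresponding Lorentzian form on a covector $d\phi$ is
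\[
4\phi_p\phi_\zeta-p^{-2}|\phi_y|^2-4h\phi_\zeta^2.
\]
It is nonnegative for $\phi=p$, and for $\phi=\zeta-\gamma(\tau)$ on $\zeta=\gamma$. For $\phi=\Psi$ it is at least $(13-8-4)p^{-2}-6p^{-5/2}>0$. These covectors are future directed, and $\del_t$ is timelike. Diagonalizing $H$ at each point, we see that the $\del_t$-energy flux through these three boundaries is outgoing. Gronwall's inequality gives the result.
\end{proof}

In each example we build a solution of the form \eqref{exact}, supported in $\zeta\ge0$. At $t=t_0$ we multiply its Cauchy data by a fixed cutoff. The cutoff is supported in $\{p\ge1,\ \zeta\le3\}$ and equals one near $\mathcal D_2\cap\{t=t_0\}$. The resulting data are supported in $\{r\le t_0\}$, so a smooth solution vanishes outside $\{r\le t\}$. Lemma \ref{unique}, applied to one equation after another, shows that a global smooth solution would agree with the exact one in the appropriate $\mathcal D_\gamma$. The systems are autonomous, so the value of $t_0$ is immaterial.

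\subsection{System (I)}
We need smooth complex functions on $[0,2]$ satisfying
\begin{equation}\label{modes}
f_2'=f_1\overline{f_2''},\qquad f_3'=f_2\overline{f_3''},\qquad f_1(2)=f_2(2)=0.
\end{equation}
Take $\varphi>0$ on $(1,2)$, equal to $\exp(-\int_x^1e^{1/x'}dx')$ near each endpoint, where $x$ is the distance to that endpoint. Define
\[
f_3=\int_1^\zeta\varphi,\qquad f_2=\varphi/\overline{\varphi'},\qquad f_1=f_2'/\overline{f_2''}.
\]
Near the endpoints, $f_2=\pm e^{-1/x}$ and $f_1=\pm x^2/(1-2x)$.

Among $3$-jets with $\varphi\ne0$, the conditions $\varphi'=0$ and $f_2''=0$ each define a submanifold of real codimension two. By Thom's transversality theorem, a small complex perturbation of $\varphi$, compactly supported in $(1,2)$, avoids both. Then the $f_i$ are smooth. Extend $f_2$ and $f_3$ by zero to $\zeta\le1$, and extend $f_1$ smoothly with support in $\zeta>0$. Extend all three smoothly to $\zeta>2$. This gives \eqref{modes}.

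By \eqref{exact}, the functions
\[
u_1=\varepsilon p^{-1}f_1,\qquad u_2=\varepsilon p^{\varepsilon-1}f_2,\qquad u_3=m(p)f_3,\qquad m(p)=\varepsilon p^{-1}\exp(p^\varepsilon),
\]
solve the first three equations for $\zeta\le2$. Following Nirenberg, put $e^{u_4}=\mathcal W$. The last equation becomes $\Box\mathcal W+Q_0(\operatorname{Re}u_3)\mathcal W=0$. With $k=\operatorname{Re}f_3$ and the Bessel function $J_0$, it has the solution
\[
\mathcal W=\frac1p\Big(\mathcal J(1)+\int_1^p\mathcal J(p')\,dp'\Big),\qquad \mathcal J(p')=J_0\Big(k(\zeta)\sqrt{m(p)^2-m(p')^2}\Big).
\]
This function equals $1$ for $\zeta\le1$, and $1+O(\varepsilon^2)$ on the support of the cutoff. So the data tend to zero with $\varepsilon$.

A global solution would satisfy $e^{u_4}=\mathcal W$ in $\mathcal D_2$. For large $p$, choose $\zeta$ near $1$ with $m(p)k(\zeta)=3$. For $0<\theta<1$ we have $m(\theta p)/m(p)\to0$. By dominated convergence, $\mathcal W\to J_0(3)<0$ at these points. This is a contradiction.

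\subsection{Systems (II) and (III)}
Take $f_1\in C_c^\infty(0,2)$ with $f_1=\zeta-1$ for $|\zeta-1|\le\frac12$, and put $u_1=\varepsilon p^{-1}f_1$. Write $W=\del_\zeta(pu_2)$, $V=pv$ and $Y=V_\zeta$. We prescribe
\[
Y(0,\zeta)=\alpha\chi\big((\zeta-1)/h\big),\qquad \chi\in C_c^\infty(0,2),\quad 0\le\chi\le\chi(1)=1.
\]
The parameters $\alpha$ and $h$ are chosen after $\varepsilon$. If $Y(0)$ is small enough in a high $C^k$ norm, the reduced solution exists and stays as small as we wish for $\tau\le\log2t_0$. The same is then true of the data for $v$. The functions $u_1,u_2$ are identified in $\mathcal D_2$.

\emph{System (II).} The reduced equations are
\[
W_\tau=\varepsilon f_1W_\zeta,\qquad Y_\tau+e^\tau V=(W+Y)Y_\zeta.
\]
With $W(0)=\varepsilon f_1$, we have $|W|\ls\varepsilon$, and $W=\varepsilon e^{\varepsilon\tau}(\zeta-1)$ for $|\zeta-1|\le\frac12e^{-\varepsilon\tau}$. Put $\Lambda=e^{\varepsilon\tau}-1$ and $x=e^\Lambda(\zeta-1)$. For $0\le x\le\frac12$ the second equation becomes
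\[
Y_\tau-e^\Lambda YY_x+e^{\tau-\Lambda}\int_0^xY\,dx'=0.
\]
The integral $I=\int_0^\infty e^{\tau-\Lambda}d\tau$ is finite. Take $h\le\min(\frac12,\frac1{4I})$. Consider the solution between the characteristic $x=0$, on which $Y=0$, and the characteristic $x=X(\tau)$ with $X(0)=h$.

While the solution is smooth and $X\le h$, we have $|Y|\le\alpha e^{1/4}$. So $Y$ varies by less than $\alpha/2$ along each characteristic, and $X'\le-\alpha e^\Lambda/2$. The two characteristics would thus meet in finite time. Hence $Y_x$ becomes unbounded at some finite time $\tau_*$, and $\tau_*$ is large when $\alpha$ is small.

Let $\gamma=1+e^{-\Lambda}X$. Then $H=p^{-1}(W+Y)$ satisfies $pH=-\gamma'$ on $\zeta=\gamma$. By Lemma \ref{unique}, a global smooth solution would have $\ell^2v$ unbounded on a bounded set, which is absurd.

\emph{System (III).} The reduced equations are
\[
W_\tau=\varepsilon^2(f_1')^2,\qquad Y_\tau+e^\tau V=(W+Y)Y.
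\]
With $W(0)=0$, we have $W=\varepsilon^2\tau$ on $[1,1+h]$. Take $h=e^{-T}$ and $\alpha=e^{-\varepsilon^2T^2/4}$. Then $Y(0)\to0$ in $C^\infty$ as $T\to\infty$. The Lipschitz function $\mu(\tau)=e^{-\varepsilon^2\tau^2/2}\max_{[1,1+h]}Y$ satisfies, almost everywhere,
\[
\mu'\ge e^{\varepsilon^2\tau^2/2}\mu^2-he^\tau\mu,\qquad \mu(0)=\alpha.
\]
For large $T$ we have $\int_0^The^\tau d\tau\le1$ and $\alpha\int_0^Te^{\varepsilon^2\tau^2/2}d\tau>e$. So $Y$ blows up before time $T$. Lemma \ref{unique}, with $H=0$ and $\gamma=1+h$, excludes a global smooth solution.

Letting $\varepsilon\to0$ in the three examples proves Theorem \ref{thm2}.\qed

\appendix
\section{A one-dimensional estimate, uniform in the mass}
Consider, for $\tau\ge0$,
\begin{equation}\label{1d}
\del_\tau Y+\lambda\del_qY+MV=g,\qquad V=\int_{-\infty}^qY,\qquad M=M_0e^{-\tau},\quad M_0\ge0.
\end{equation}
Here $\lambda(\tau,q)$ is real and bounded, and all functions vanish for $q\le q_0$. Along characteristics this is a Volterra equation, so it has a unique solution.

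\begin{lemma}\label{oned}
Let $0<\eta<1/10$. There are $c,C>0$, depending only on $\eta$, with the following property. If for each $\tau$ the supremum and the total variation of $\lambda_q$ are at most $c$, then
\[
\|e^{-3\eta\tau}V\|_{L^2_\tau L^\infty_q}\le C\big(\|Y(0)\|_{L^1}+\|e^{-3\eta\tau}g\|_{L^2_\tau L^1_q}\big).
\]
\end{lemma}
\begin{proof}
By approximation we may take $\lambda$ and the data smooth, and $M_0>0$. By Duhamel's formula and Young's inequality, it suffices to prove, for $g=0$ and $\|Y(0)\|_{L^1}=1$, that
\begin{equation}\label{unit}
\|V\|_{L^2([n,n+1];L^\infty)}\ls e^{2\eta n},\qquad n=0,1,\dots
\end{equation}
This statement is invariant under dilations of $q$, so we take $M_0=1$. Write $\mathsf D=\del_\tau+\lambda\del_q$.

\emph{Step 1: the rough part.} Solve $\mathsf DY^1=0$ with $Y^1(0)=Y(0)$. Then $\|Y^1\|_{L^1}\le e^{c\tau}$. Let $\mathsf K=(1+\del_q)^{-1}$, whose kernel is $e^{-q}\mathbf 1_{q>0}$, and put $V^1=\mathsf KY^1$. We have
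\[
\del_qV^1=Y^1-V^1,\qquad \mathsf DV^1=[\mathsf K,\lambda]Y^1+\mathsf K(\lambda_qY^1).
\]
So $V^1$ and $\mathsf DV^1$ are $O(e^{c\tau})$ in $L^1\cap L^\infty$. The remainders $V^2=V-V^1$ and $Y^2=\del_qV^2$ solve \eqref{1d} with data $V^1(0)$ and source $g^2=\mathsf DV^1-MV^1$.

\emph{Step 2: energy bounds.} Let $\beta=\frac12-\eta$, so that $L^1\cap L^2\subset\dot H^{-\beta}$. We claim that
\begin{equation}\label{neg}
\|Y^2(\tau)\|_{L^2}+\|Y^2(\tau)\|_{\dot H^{-\beta}}\ls e^{\eta\tau}.
\end{equation}
Replace $\del_q^{-1}$ by $(\del_q+\nu)^{-1}$ with $\nu>0$. The symbol of this operator has nonnegative real part, so the mass term has the favourable sign in both norms. The $L^2$ estimate is then standard.

For $\dot H^{-\beta}$, write $\lambda\del_qY=\del_q(\lambda Y)-\lambda_qY$. The first term transports the primitive $V$. Up to a constant,
\[
\|Y\|_{\dot H^{-\beta}}^2=\iint|V(q)-V(q')|^2|q-q'|^{2\beta-3}\,dq\,dq',
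\]
and transport changes this integral at relative rate $O(c)$. The second term has norm $O(c)\|Y\|_{\dot H^{-\beta}}$. Indeed, indicators of half-lines, and hence functions of bounded variation, are multipliers on $\dot H^{\pm\beta}$ for $\beta<\frac12$ \cite{St}. Gronwall's inequality and the limit $\nu\to0$ give \eqref{neg}.

Let $P_h$ be the Littlewood--Paley projections. We have $|V^2|\le2\sum_h\|P_hV^2\|_{L^\infty}$. On $[n,n+1]$, Bernstein's inequality gives
\begin{equation}\label{bern}
\|P_hV^2\|_{L^\infty}\ls e^{\eta n}\min(h^{-1/2},h^{-\eta}).
\end{equation}
This sums to $O(e^{2\eta n})$ over $h\ge e^{-n}$. For the lower frequencies we need dispersion.

\emph{Step 3: low frequencies.} Let $\Lambda=e^{-n}/h\ge1$. We have
\[
(\mathsf D+M\del_q^{-1})P_hY^2=P_hg^2-[P_h\del_q,\lambda]Y^2+P_h(\lambda_qY^2).
\]
The commutator has norm $O(1)$ on $L^2$. It has norm $O(h)$ from $\dot H^{-1}$ to $L^2$, because
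$[P_h\del_q,\lambda]\del_qV=[P_h\del_q^2,\lambda]V-P_h\del_q(\lambda_qV)$. By interpolation and \eqref{neg}, both $P_hY^2$ and the right side are $O(h^\beta e^{\eta n})$ in $L^2$.

Rescale to frequency one. We obtain, on a unit time interval, an equation
\[
(\del_\tau+\lambda\del_q+m(\tau)S)\phi=F,\qquad m\approx\Lambda.
\]
Here $S$ has a smooth, compactly supported, imaginary symbol, equal to $1/(i\xi)$ for $\frac14\le|\xi|\le4$. Moreover $\phi=\tilde P\phi$ for a smooth frequency cutoff $\tilde P$ supported in that range. We claim that
\begin{equation}\label{strich}
\|\phi\|_{L^4_\tau L^\infty}\ls\Lambda^{-1/8}\mathcal M,\qquad \mathcal M=\sup_\tau(\|\phi\|_{L^2}+\|F\|_{L^2}).
\end{equation}

As in \cite{BC,Ta}, we freeze the coefficient on short time intervals. Put $R=\Lambda^{1/2}$, and divide the unit interval into about $R$ intervals $I$ of length about $1/R$. On $I$, let $X_j(\tau)$ be the characteristic starting from $jR$, for $j\in\mathbb Z$. Let $\chi_j=\chi((q-X_j)/R)$, where $\chi\in C_c^\infty$ equals one on $[-2,2]$. Then
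\[
(\del_\tau+X_j'\del_q+mS)(\chi_j\phi)=\chi_jF-(\lambda-X_j')\chi_j\del_q\phi+m[S,\chi_j]\phi.
\]
We have $|\lambda-X_j'|\ls R$ on the support of $\chi_j$, and $\sum_j|\chi_j(q)-\chi_j(q')|^2\ls|q-q'|^2/R^2$. So the right side is $O((R+\Lambda/R)\mathcal M)=O(R\mathcal M)$ in $\ell^2_jL^2_q$. Its integral over $I$ is $O(\mathcal M)$.

The phase $1/\xi$ has nonvanishing second derivative on the support of $\tilde P$. So $e^{-\theta S}\tilde P$ maps $L^1$ to $L^\infty$ with norm $O(|\theta|^{-1/2})$. By the $TT^*$ argument it maps $L^2$ to $L^4_\theta L^\infty$. Translate by $X_j$ and change time by $d\theta=m\,d\tau$. This gives
\[
\sum_j\|\tilde P(\chi_j\phi)\|^2_{L^4(I;L^\infty)}\ls\Lambda^{-1/2}\mathcal M^2.
\]
Also $\|\phi\|_{L^\infty}\le\sup_j\|\tilde P(\chi_j\phi)\|_{L^\infty}+CR^{-1}\mathcal M$. Summing fourth powers over the intervals $I$ gives \eqref{strich}, since $R^{1/4}\Lambda^{-1/4}=\Lambda^{-1/8}$.

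Undoing the scaling, we find $\|P_hV^2\|_{L^4([n,n+1];L^\infty)}\ls e^{\eta n}h^{-\eta}(he^n)^{1/8}$. This sums to $O(e^{2\eta n})$ over $h\le e^{-n}$. Together with \eqref{bern} and Step 1, it proves \eqref{unit}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} S. Alinhac, An example of blowup at infinity for a quasilinear wave equation, Ast\'erisque 284 (2003).
\bibitem{BC} H. Bahouri, J.-Y. Chemin, \'Equations d'ondes quasilin\'eaires et estimations de Strichartz, Amer. J. Math. 121 (1999).
\bibitem{Ba} H. Bateman, The conformal transformations of a space of four dimensions and their applications to geometrical optics, Proc. London Math. Soc. 7 (1909).
\bibitem{Ca} A. P. Calder\'on, Commutators of singular integral operators, Proc. Nat. Acad. Sci. USA 53 (1965).
\bibitem{Ch} D. Christodoulou, Global solutions of nonlinear hyperbolic equations for small initial data, Comm. Pure Appl. Math. 39 (1986).
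\bibitem{DW} S. Dong, Z. Wyatt, Stability of a coupled wave-Klein-Gordon system with quadratic nonlinearities, arXiv:1811.10022.
\bibitem{Ge} V. Georgiev, Global solution of the system of wave and Klein-Gordon equations, Math. Z. 203 (1990).
\bibitem{Ho} L. H\"ormander, Lectures on Nonlinear Hyperbolic Differential Equations, Springer, 1997.
\bibitem{IP1} A. Ionescu, B. Pausader, On the global regularity for a Wave-Klein-Gordon coupled system, arXiv:1703.02846.
\bibitem{IP2} A. Ionescu, B. Pausader, The Einstein-Klein-Gordon Coupled System, Princeton Univ. Press, 2022.
\bibitem{Ka} S. Katayama, Global existence for coupled systems of nonlinear wave and Klein-Gordon equations in three space dimensions, Math. Z. 270 (2012).
\bibitem{Ke} J. Keir, The weak null condition and global existence using the $p$-weighted energy method, arXiv:1808.09982.
\bibitem{Kl85} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions, Comm. Pure Appl. Math. 38 (1985).
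\bibitem{Kl86} S. Klainerman, The null condition and global existence to nonlinear wave equations, Lectures in Appl. Math. 23 (1986).
\bibitem{LM1} P. G. LeFloch, Y. Ma, The Hyperboloidal Foliation Method, World Scientific, 2014.
\bibitem{LM2} P. G. LeFloch, Y. Ma, The global nonlinear stability of Minkowski space for self-gravitating massive fields. The wave-Klein-Gordon model, Comm. Math. Phys. 346 (2016).
\bibitem{LM3} P. G. LeFloch, Y. Ma, The Global Nonlinear Stability of Minkowski Space for Self-Gravitating Massive Fields, World Scientific, 2017.
\bibitem{Li} H. Lindblad, Global solutions of quasilinear wave equations, Amer. J. Math. 130 (2008).
\bibitem{LR} H. Lindblad, I. Rodnianski, The weak null condition for Einstein's equations, C. R. Math. Acad. Sci. Paris 336 (2003).
\bibitem{Ma} Y. Ma, Global existence of small amplitude solution to nonlinear system of wave and Klein-Gordon equations in four space-time dimensions, arXiv preprint, July 2011.
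\bibitem{MZ} Y. Ma, W. Zhang, A non-linear damping structure and global stability of wave-Klein-Gordon coupled system in $\R^{3+1}$, arXiv:2507.12285.
\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, Comm. Pure Appl. Math. 38 (1985).
\bibitem{St} R. Strichartz, Multipliers on fractional Sobolev spaces, J. Math. Mech. 16 (1967).
\bibitem{Ta} D. Tataru, Strichartz estimates for operators with nonsmooth coefficients and the nonlinear wave equation, Amer. J. Math. 122 (2000).
\bibitem{Wa} Q. Wang, An intrinsic hyperboloid approach for Einstein Klein-Gordon equations, J. Differential Geom. 115 (2020).
\end{thebibliography}
\end{document}
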